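\documentclass[11pt]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newtheorem{lemma}{Lemma}[section]
\begin{document}

\title{Removable trees in $k$-connected bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree whose larger colour class has $t$ vertices. Luo, Tian, and Wu conjectured that every $k$-connected bipartite graph with minimum degree at least $k+t$ contains a copy of $T$ whose vertex deletion preserves $k$-connectivity. We prove this for every $k$ and every tree with $t\ge2^{4k^2}$, so that for each $k$ only finitely many trees remain. We also prove it for all trees when the graph has connectivity exactly $k$ or contains $K_{k,k}$. These results come from a rooted version of the conjecture, which we prove in full.
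\end{abstract}

\section{Introduction}
In 1975, Lov\'asz~\cite{lovasz} asked whether any two vertices of a sufficiently highly connected graph are joined by a path whose vertex deletion leaves a $k$-connected graph. Thomassen~\cite{thomassen} found a cycle with this property in every $(k+3)$-connected graph. When the position of the deleted subgraph is not prescribed, a degree condition can take the place of the extra connectivity. Chartrand, Kaugars, and Lick~\cite{ckl} showed that one vertex can be deleted from a $k$-connected graph of minimum degree at least $\lfloor3k/2\rfloor$ without losing $k$-connectivity. Mader~\cite{mader-paths} extended this from a vertex to a path and proposed an extension to trees. With $k$ fixed, we call a subgraph $T'$ of $G$ \emph{removable} if $G-V(T')$ is $k$-connected.

\begin{conjecture}[Mader~\cite{mader-paths}]\label{conj:mader}
A $k$-connected graph of minimum degree at least $\lfloor3k/2\rfloor+m-1$ has a removable copy of every tree on $m$ vertices.
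\end{conjecture}

Diwan and Tholiya~\cite{diwan-tholiya} verified Conjecture~\ref{conj:mader} for $k=1$, and Hong and Liu~\cite{hong-liu} for $k\le3$. Liu, Ying, and Hong~\cite{liu-ying-hong} obtained its conclusion for all $k$ from minimum degree $3k+4m-6$. If only the edges of the tree are deleted, the right bound is $k+m-1$ by a theorem of Clay and Jord\'an~\cite{clay}, which Liu and Ning~\cite{liu-ning} extended to forests.

This paper concerns vertex deletion in bipartite graphs, one of the problems recalled in~\cite{liu-ning}. In a bipartite graph, each vertex is adjacent to at most one colour class of a deleted tree. The following conjecture says that the resulting loss of degree is the only obstacle.

\begin{conjecture}[Luo, Tian, and Wu~\cite{luo-tian-wu}]\label{conj:ltw}
Let $T$ be a tree whose larger colour class has $t$ vertices. A $k$-connected bipartite graph of minimum degree at least $k+t$ has a removable copy of $T$.
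\end{conjecture}

A well-known example (see, for instance,~\cite{ma}) shows that the bound cannot be lowered for any tree. We check it in Section~\ref{sec:sharp}.

\begin{construction}\label{cons}
For integers $k,t\ge1$, let $G=K_{k+t-1,\,k+t-1}$.
\end{construction}

Hong, Wu, and Liu proved Conjecture~\ref{conj:ltw} for $k\le3$; see the accounts in~\cite{cfpr,ma}. For arbitrary $k$, Yang and Tian~\cite{yang-tian} proved it for paths of odd order. Ma, Liu, Zhang, and Hong~\cite{ma} recently handled all paths, as well as paths with one extra pendant vertex. For arbitrary $k$ and an arbitrary tree on $m\ge2$ vertices, Chu, Fujita, Park, and Ryu~\cite{cfpr} showed that minimum degree $2k+2m+t-3$ is enough. Our main result reaches the conjectured bound for every $k$ and for trees of any shape.

\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer, let $T$ be a tree with colour classes of sizes $t\ge t'$, and let $G$ be a $k$-connected bipartite graph with $\delta(G)\ge k+t$. Then $G$ has a removable copy of $T$ in each of the following cases.
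\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item $t\ge2^{4k^2}$.
\item $\kappa(G)\le k+t-t'$. In particular, this covers the case $\kappa(G)=k$.
\item $G$ contains $K_{k,k}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} does not settle the whole of Conjecture~\ref{conj:ltw}. For each $k$ it leaves the finitely many trees with $t<2^{4k^2}$, in graphs that satisfy neither (b) nor (c). The following rooted form of the conjecture has no exceptions.

\begin{theorem}\label{thm:fan}
Let $k$, $T$, and $G$ be as in the first sentence of Theorem~\ref{thm:main}, and let $S$ be any set of $k$ vertices of $G$. Then $G-S$ contains a copy $T'$ of $T$ such that, in $G-V(T')$, every vertex outside $S$ is joined to $S$ by $k$ paths that share only their first vertex.
\end{theorem}

To prove Theorem~\ref{thm:fan}, we gradually shrink the set of vertices available to the tree. A submodular rank function records the connectivity supplied by the vertices already set aside. We set aside one carefully chosen path at a time, so that every neighbour lost by a remaining vertex raises its rank by one. The tree is embedded only when this process stops. To obtain Theorem~\ref{thm:main}, we must also keep the roots from being separated from one another, and this is where (a), (b), or (c) is used.

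Several ideas come from earlier work. Diwan and Tholiya~\cite{diwan-tholiya} and Clay and Jord\'an~\cite{clay} embed trees along vertex orderings; our Lemma~\ref{lem:embed} is a variant with a separate threshold for each colour class. Growing a well-connected subgraph outside the tree is the approach of~\cite{hong-liu}. Matchings that are kept away from the tree appear in~\cite{cfpr,liu-ying-hong}. The counting in the proof of Theorem~\ref{thm:small} is Mader's fragment argument~\cite{mader-paths}, in the triangle-free form used in~\cite{ma}.

Graphs in this paper are finite and simple, and copies of $T$ are not required to be induced. A $k$-connected graph has more than $k$ vertices. We write $\delta(G)$ for the minimum degree and $\kappa(G)$ for the connectivity. For $A,H\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, let $N_H(A)=N(A)\cap H$, and let $d(x,A)$ be the number of neighbours of $x$ in $A$. A set function $r$ is \emph{submodular} if $r(A\cap B)+r(A\cup B)\le r(A)+r(B)$ for all $A$ and $B$.

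Section~\ref{sec:sharp} deals with sharpness, and Section~\ref{sec:rooted} proves Theorem~\ref{thm:fan}. Section~\ref{sec:small} proves Theorem~\ref{thm:main}(b). Section~\ref{sec:large} proves parts (c) and (a), using maximum adjacency orderings and Mader's theorem on highly connected subgraphs.

\section{The proofs}
\subsection{Sharpness of the degree bound}\label{sec:sharp}
\begin{proposition}
The graph in Construction~\ref{cons} is $k$-connected and has minimum degree $k+t-1$. It has no removable copy of a tree whose larger colour class has $t$ vertices.
\end{proposition}

\begin{proof}
The graph is $(k+t-1)$-regular and $(k+t-1)$-connected. After a copy of the tree is deleted, one colour class has only $k-1$ vertices. Both colour classes of a $k$-connected bipartite graph have at least $k$ vertices.
\end{proof}

\subsection{The rooted version}\label{sec:rooted}
From now on, $G$ is a $k$-connected bipartite graph with vertex set $V$ and $\delta(G)\ge k+t$, and $T$ is a tree on $m$ vertices whose larger colour class has $t$ vertices. A \emph{$T$-set} is the vertex set of a copy of $T$ in $G$. A $T$-set $X$ has at most $t$ vertices in each colour class of $G$, and so
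\begin{equation}\label{eq:deg}
d(x,V\setminus X)\ge k\qquad\text{for every }x\in V.
\end{equation}
We often combine \eqref{eq:deg} with the fact that adjacent vertices have no common neighbour.

For $x\in H\subseteq V$, let $\ell_H(x)=d(x,V\setminus H)$. A \emph{region} is a nonempty set $H$ with $\ell_H(x)\le k$ for all $x\in H$.

A \emph{rank function} on $H$ is a nondecreasing submodular function $r$ from the subsets of $H$ to the integers such that $r(\varnothing)=0$ and $r(\{x\})=\ell_H(x)$ for all $x\in H$. The pair $(H,r)$ is \emph{sound} if $H\ne\varnothing$ and
\[
r(A)+|N_H(A)|\ge k\qquad\text{for every nonempty }A\subseteq H.
\]
A $T$-set $X\subseteq H$ is \emph{safe} for $(H,r)$ if
\[
r(A)+|N_H(A)\setminus X|\ge k\qquad\text{for every nonempty }A\subseteq H\setminus X.
\]
The basic example is $H=V\setminus S$ with $r(A)=|N(A)\cap S|$, where $S\subsetneq V$ and $|S|\ge k$. We call it the \emph{pair rooted at $S$}. It is sound because $r(A)+|N_H(A)|=|N(A)|$, and $N(A)$ either contains $S$ or separates $G$.

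\begin{theorem}\label{thm:rooted}
Let $(H,r)$ be sound, and let $Z\subseteq H$ be a set such that
\begin{equation}\label{eq:Z}
r(\{x\}\cup Z')\ge\ell_H(x)+|Z'|\qquad\text{for all $x\in H$ and all sets $Z'\subseteq Z$ of neighbours of $x$.}
\end{equation}
If $H\setminus Z$ contains a region, then it contains a $T$-set that is safe for $(H,r)$.
\end{theorem}

We need three lemmas. The first embeds the tree in a region that cannot be shrunk further.

\begin{lemma}\label{lem:embed}
Let $H$ be a region and let $v\in H$ satisfy $\ell_H(v)=k$. Suppose that $H\setminus\{v\}$ contains no region. Then there is a $T$-set $X\subseteq H$ such that every nonempty set $A\subseteq H\setminus X$ contains a vertex with at least $k$ neighbours outside $A\cup X$.
\end{lemma}

\begin{proof}
List the vertices of $T$ as $w_1,\dots,w_m$ so that each $w_j$ with $j<m$ has exactly one neighbour of larger index. Assign the two colour classes of $T$ to the two colour classes of $G$. For $x\in V$, let $I(x)$ be the set of indices $j$ for which $w_j$ is assigned to the class not containing $x$. Thus $|I(x)|\le t$. Put
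\[
\theta_j(x)=k+|\{i\in I(x):i<j\}|.
\]

We construct an ordering of $H$ that starts with $v$, together with nonempty final segments $H=H_1\supseteq H_2\supseteq\dots\supseteq H_m$. The vertices outside $H$ are regarded as preceding all of $H$. For each $j$ we require the following.
\begin{itemize}
\item[(A$_j$)] Every $x\in H_j$ has at most $\theta_j(x)$ neighbours outside $H_j$.
\item[(B$_j$)] Every $x\in H_j$, other than the first vertex of $H_j$, is preceded by more than $\theta_j(x)$ of its neighbours.
\end{itemize}
Condition (A$_1$) holds because $H$ is a region. For (B$_1$), start with $v$ and repeatedly append a vertex having more than $k$ neighbours outside the set of unplaced vertices. This is possible because that set is never a region.

Suppose that $H_1,\dots,H_j$ have been found, where $j<m$. Consider the reorderings of $H_j$ that keep its first vertex and preserve (B$_j$). They also preserve the earlier conditions, since $\theta_1\le\dots\le\theta_j$. Choose such a reordering and a nonempty final segment $H_{j+1}\subseteq H_j$ satisfying (A$_{j+1}$), with $|H_{j+1}|$ as small as possible. A choice exists because $H_j$ itself satisfies (A$_{j+1}$).

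Now keep the first vertex of $H_{j+1}$ and reorder the others, by repeatedly appending a vertex $x$ with more than $\theta_{j+1}(x)$ neighbours outside the set $U$ of unplaced vertices. Suppose that this fails for some nonempty $U$. Append $U$ in its previous order. Each vertex of $U$ keeps all its previous predecessors, so (B$_j$) holds, and $U$ is a smaller choice for $H_{j+1}$. This is impossible. Hence the procedure finishes and gives (B$_{j+1}$).

Next we embed $w_m,w_{m-1},\dots,w_1$ in turn, with $w_j$ mapped to a vertex of $H_j$ in its assigned class. If $x\in H_j$ and $j\in I(x)$, then (A$_j$) gives
\begin{equation}\label{eq:free}
d(x,H_j)\ge k+t-\theta_j(x)\ge|\{i\in I(x):i\ge j\}|\ge1.
\end{equation}
In particular, $H_m$ meets the class assigned to $w_m$. For $j<m$, let $x$ be the image of the neighbour of $w_j$ of larger index. Then $x\in H_j$ and $j\in I(x)$. Every neighbour of $x$ used so far is the image of some $w_i$ with $i\in I(x)$ and $i>j$. By \eqref{eq:free}, $x$ has an unused neighbour in $H_j$, and we map $w_j$ to it. Let $X$ be the resulting $T$-set.

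Let $x$ be the first vertex of a nonempty set $A\subseteq H\setminus X$. If $x=v$, its $k$ neighbours outside $H$ suffice. Otherwise, take the largest $j$ such that $x$ lies in $H_j$ and is not its first vertex. For $i>j$, no vertex of $H_i$ precedes $x$. So at most $|\{i\in I(x):i\le j\}|\le\theta_j(x)-k+1$ of the neighbours preceding $x$ belong to $X$. By (B$_j$), at least $k$ of them lie outside $X$, and none lies in $A$.
\end{proof}

We now describe the paths that will be set aside. Fix a sound pair $(H,r)$ and write $\ell=\ell_H$. For an induced path $P=p_0\dots p_s$ in $G[H]$, put $P_{-1}=\varnothing$ and
\[
P_i=\{p_0,\dots,p_i\},\qquad \ell_i(x)=\ell(x)+d(x,P_i),\qquad \rho_i(F)=r(F)+|N(F)\cap P_i|.
\]
We call $P$ an \emph{ear} if the following hold for all $0\le i\le s$ and all $F\subseteq H$.
\begin{itemize}
\item[(E1)] If $F$ meets $P_i$, then the last vertex $p$ of $F\cap P_i$ satisfies $\ell_i(p)\le\rho_i(F)$.
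\item[(E2)] If some $x\in F\setminus P_i$ satisfies $\ell_i(x)>\rho_i(F)$, then $i<s$ and there is an index $a\le i$ such that $F\cap P_i=\{p_a,\dots,p_i\}$, the set $N(F)\cap P_i$ contains no vertex other than $p_{a-1}$, and some $p\in F\cap P_i$ has $\ell(p)=r(F)$.
\end{itemize}
Applying (E2) to $F\setminus\{p_i\}$ shows that every ear satisfies
\begin{equation}\label{eq:ear}
\ell_i(x)\le\rho_i(F\setminus\{p_i\})\le\rho_i(F)+1\qquad\text{for all }x\in F\setminus P_i.
\end{equation}

\begin{lemma}\label{lem:ear}
Let $(H,r)$ be sound.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item If $z\in H$ and $r(\{x,z\})>\ell(x)$ for every neighbour $x\in H$ of $z$, then the one-vertex path $z$ is an ear.
\item If $\ell(x)<k$ for all $x\in H$, then there is an ear $p_0\dots p_s$ such that $H\setminus P_s$ is a region.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition (E1) follows from the monotonicity of $r$. If $x\in F$ is adjacent to $z$, then $z$ lies in $F$ or in $N(F)$, and in either case $\rho_0(F)\ge\ell(x)+1$. So the hypothesis of (E2) never holds.

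(ii) Let $h<k$ be the maximum of $\ell$ on $H$, attained at $v$. Put
\[
O=\{y\in H:r(\{v,y\})>h\},\qquad K=\{x\in H\setminus O:\ell(x)=h\}.
\]
For $x\in H\setminus O$ and $y\in O$, submodularity and monotonicity give
\begin{equation}\label{eq:O}
r(\{x,y\})\ge r(\{x\})+r(\{v,x,y\})-r(\{v,x\})>\ell(x).
\end{equation}
The component of $G[H]$ containing $v$ meets $O$. Otherwise it would have rank $h$ by submodularity, contrary to soundness. Since $v\in K$, there is a path from $K$ to $O$ in $G[H]$. Choose a shortest such path $P=p_0\dots p_s$, with $p_0\in K$ and $p_s\in O$, and subject to this maximize $\sum_j\ell(p_j)$.

The path $P$ is induced. Its inner vertices avoid $K\cup O$, so they satisfy $\ell<h$. Suppose that $x\in H\setminus P_s$ has at least two neighbours on $P$. As $P$ is shortest and $G$ has no triangle, it has exactly two, of the form $p_j$ and $p_{j+2}$. Replacing $p_{j+1}$ by $x$ gives another shortest path from $K$ to $O$, so
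\begin{equation}\label{eq:swap}
x\notin O\qquad\text{and}\qquad\ell(x)\le\ell(p_{j+1})<h.
\end{equation}
It follows that $\ell_s(x)\le h+1\le k$ for every $x\in H$. Since $\delta(G)>k$, the set $H\setminus P_s$ is nonempty, and hence it is a region.

For (E1), let $p$ be the last vertex of $F\cap P_i$. If $p$ has a successor in $P_i$, that successor lies in $N(F)$. So it remains to account for the predecessor of $p$ when $p\ne p_0$. If $p_0\notin F$, some vertex before $p$ on $P$ lies in $N(F)$. If $p_0\in F$, then $r(F)\ge r(\{p_0,p\})>\ell(p)$: use \eqref{eq:O} when $p=p_s$, and $\ell(p)<h$ otherwise. This proves (E1).

For (E2), let $x\in F\setminus P_i$ satisfy $\ell_i(x)>\rho_i(F)$. Since $\ell(x)\le r(F)$, we have $|N(F)\cap P_i|<d(x,P_i)\le2$. In particular, $F$ meets $P_i$. Let $p_a$ be the first vertex of $F\cap P_i$.

Suppose that $a=0$. Then $r(F)\ge h$ and $\ell_i(x)\le h+1$, so $r(F)=h=\ell(p_0)$ and $N(F)\cap P_i=\varnothing$. Hence $P_i\subseteq F$. Also $p_s\notin F$ by \eqref{eq:O}, so $i<s$.

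Suppose that $a>0$. Then $N(F)\cap P_i=\{p_{a-1}\}$, and therefore $F\cap P_i=\{p_a,\dots,p_i\}$. Moreover $r(F)=\ell(x)$ and $d(x,P_i)=2$. As $P$ is induced, $x\notin P_s$. Its neighbours $p_j,p_{j+2}$ lie in $F\cup N(F)$, so $p_{j+1}\in F$. Now \eqref{eq:swap} gives $\ell(p_{j+1})=r(F)$. Finally, \eqref{eq:O} and \eqref{eq:swap} give $p_s\notin F$, so $i<s$.
\end{proof}

The next lemma is the main step. Either a whole ear can be set aside, or the problem can be confined to a smaller set of rank at most $k$.

\begin{lemma}\label{lem:reduce}
Let $(H,r)$ be sound, and let $p_0\dots p_s$ be an ear with $P_s\ne H$. There is a sound pair $(H',r')$ with $H'\subseteq H\setminus\{p_0\}$ such that every $T$-set that is safe for $(H',r')$ is safe for $(H,r)$. Moreover, one of the following holds.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $H'=H\setminus P_s$, and $r'(A)=\min_{J\subseteq P_s}\rho_s(A\cup J)$ for all $A\subseteq H'$.
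\item $r'(H')\le k$, and if $s=0$, then $r'(A)=r(A)+|N(A)\cap(H\setminus H')|$ for all $A\subseteq H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\rho_i$ is submodular, and it does not decrease when vertices outside $P_i$ are added to its argument. Hence, for any $Q\subseteq P_i$, the function $A\mapsto\min_{J\subseteq Q}\rho_i(A\cup J)$ is nondecreasing and submodular on the subsets of $H\setminus P_i$. It vanishes at $\varnothing$.

For $F\subseteq H$ and $-1\le i\le s$, let $N_i(F)$ be the set of vertices of $N_H(F)$ that lie in $P_i$ or have a neighbour in $F\setminus P_i$. Put $f_i(F)=r(F)+|N_i(F)|$. Call $F$ \emph{$i$-critical} if $F\not\subseteq P_i$ and $f_i(F)<k$. By soundness, no set is $(-1)$-critical.

\medskip
\noindent\textbf{Case 1.} No set is $i$-critical for any $i$.

Define $H'$ and $r'$ as in (i). For $x\in H'$, the choice $J=\varnothing$ and (E2) show that $r'(\{x\})=\ell_s(x)=\ell_{H'}(x)$. So $r'$ is a rank function. The pair is sound, because for nonempty $A\subseteq H'$ we have
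\[
r'(A)+|N_{H'}(A)|=\min_{J\subseteq P_s}f_s(A\cup J)\ge k.
\]
Let $X$ be safe for $(H',r')$, and let $A\subseteq H\setminus X$ be nonempty. Then
\[
r(A)+|N_H(A)\setminus X|=\rho_s(A)+|N_{H'}(A)\setminus X|.
\]
If $A\not\subseteq P_s$, the right side is at least $r'(A\setminus P_s)+|N_{H'}(A\setminus P_s)\setminus X|\ge k$. If $A\subseteq P_s$, let $p$ be its last vertex. By (E1) and \eqref{eq:deg}, the right side is at least $\ell_s(p)+d(p,H'\setminus X)\ge k$. Thus $X$ is safe for $(H,r)$.

\medskip
\noindent\textbf{Case 2.} Some set is $i$-critical for some $i$.

Take the least such $i$, and write $q=p_i$. If $q\notin U$, then $N_{i-1}(U)\subseteq N_i(U)$. Therefore
\begin{equation}\label{eq:noncrit}
f_i(U)\ge k\qquad\text{whenever }U\subseteq H\setminus\{q\}\text{ and }U\not\subseteq P_i.
\end{equation}
Deleting $q$ from a set raises $f_i$ by at most one. So every $i$-critical set contains $q$, and its value under $f_i$ is exactly $k-1$. The \emph{tail} of such a set is the vertex set of the longest subpath of $p_0\dots p_i$ that ends at $q$ and lies in the set. Choose an $i$-critical set $F$ whose tail $L$ is as small as possible. Put
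\[
H'=F\setminus P_i,\qquad Y=N_H(H')\setminus P_i,\qquad
r'(B)=\min_{J\subseteq P_{i-1}}\rho_i(B\cup J)+|N(B)\cap Y|\quad(B\subseteq H').
\]
Note that $\rho_i(F)+|Y|=f_i(F)=k-1$.

For $x\in H'$, the choice $J=\varnothing$ and (E2) give $r'(\{x\})=\ell_i(x)+d(x,Y)=\ell_{H'}(x)$. So $r'$ is a rank function. For $B\subseteq H'$ and $J\subseteq P_{i-1}$, the set $N_i(B\cup J)$ is the disjoint union of $N(B\cup J)\cap P_i$, $N(B)\cap Y$, and $N_{H'}(B)$. Hence \eqref{eq:noncrit} shows that $(H',r')$ is sound. Also $r'(H')\le f_i(F\setminus\{q\})\le k$. If $s=0$, then $i=0$ and $r'$ has the stated form. Thus (ii) holds.

Let $X$ be safe for $(H',r')$. By the description of $N_i(B\cup J)$ above,
\begin{equation}\label{eq:safe}
r(B\cup J)+|N_i(B\cup J)\setminus X|\ge k\qquad\text{for all nonempty $B\subseteq H'\setminus X$ and all $J\subseteq P_{i-1}$.}
\end{equation}
Suppose that $X$ is not safe for $(H,r)$. Then there is a nonempty set $A\subseteq H\setminus X$ with
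\[
r(A)+|C|\le k-1,\qquad\text{where }C=N_H(A)\setminus X.
\]
Let $\varepsilon=1$ if $L\subseteq A$, and let $\varepsilon=0$ otherwise.

\begin{claim}\label{cl:disjoint}
$A\cap H'=\varnothing$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:disjoint}.}
Replace each edge of $G[H]$ by two opposite arcs, and delete the arcs from $P_{i-1}$ to $H\setminus P_i$. Let $N^+(U)$ be the set of vertices outside $U$ that receive an arc from $U$. Then $N_{i-1}(U)\subseteq N^+(U)\subseteq N_H(U)$, and $N^+(U)=N_i(U)$ when $q\notin U$.

Put $F^-=F\setminus\{q\}$. Every vertex belongs to at least as many of the sets $N^+(A),N^+(F^-)$ as of the sets $N^+(A\cap F^-),N^+(A\cup F^-)$. No vertex of $X$ belongs to $N^+(A\cup F^-)$, since $X\subseteq F^-$. With the submodularity of $r$, this gives
\begin{align*}
&\bigl(r(A\cap F^-)+|N_i(A\cap F^-)\setminus X|\bigr)+f_{i-1}(A\cup F^-)\\
&\hspace{35mm}\le\bigl(r(A)+|C|\bigr)+f_i(F^-)\le2k-1.
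\end{align*}
If $A$ met $H'$, the first bracket would be at least $k$ by \eqref{eq:safe}. Then $A\cup F^-$ would be $(i-1)$-critical, contrary to the choice of $i$. $\hfill\blacksquare$

\begin{claim}\label{cl:count}
$|C\cap H'|\ge|A\cap Y|+\varepsilon$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:count}.}
Let $B=H'\setminus(X\cup C)$. By Claim~\ref{cl:disjoint}, $B$ is disjoint from $A$ and has no neighbour in $A$.

First suppose that $B\ne\varnothing$. Let $J=(F\cap P_i)\setminus\{q\}$ if $\varepsilon=0$, and let $J=(F\cap P_i)\setminus L$ if $\varepsilon=1$. In the second case no vertex of $B\cup J$ has a neighbour in $L$, because $L\subseteq A$, the ear is induced, and $L$ is the whole tail. Hence
\[
N_i(B\cup J)\setminus X\subseteq\bigl(N_i(F)\setminus(A\cap Y)\bigr)\cup(C\cap H')\cup\{q\},
\]
and $q$ can be omitted when $\varepsilon=1$. Since $B\cup J\subseteq F$ and $Y\subseteq N_i(F)$, inequality \eqref{eq:safe} yields
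\[
k\le f_i(F)-|A\cap Y|+|C\cap H'|+1-\varepsilon.
\]
As $f_i(F)=k-1$, the claim follows.

Now suppose that $B=\varnothing$. We have $\ell_{H'}\le r'(H')\le k<\delta(G)$ on $H'$, so $G[H']$ has an edge $xx'$. By \eqref{eq:ear}, both $\ell_i(x)$ and $\ell_i(x')$ are at most $\rho_i(F)+1=k-|Y|$. By \eqref{eq:deg}, each of $x,x'$ therefore has at least $|Y|$ neighbours in $Y\cup(C\cap H')$. They have no common neighbour, so $|C\cap H'|\ge|Y|$.

If the claim fails, then $\varepsilon=1$, $Y\subseteq A$, and $|C\cap H'|=|Y|$. The last equality forces $\ell_i(x)=\rho_i(F)+1$, so (E2) applies to $F$. Thus $F\cap P_i=L\subseteq A$, and some $p\in L$ has $\ell(p)=r(F)$. It follows that
\[
r(A\cup F)\le r(A)+r(F)-r(\{p\})=r(A).
\]
By (E2), a vertex of $N(F)\cap P_i$ is adjacent to $L$, so it lies in $A\cup C$. Since $Y\subseteq A$ and $X\subseteq F$, we get $N_H(A\cup F)\subseteq C$. Hence $A\cup F$ violates the soundness of $(H,r)$. $\hfill\blacksquare$

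\begin{claim}\label{cl:inside}
$A\subseteq P_i\cup Y$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:inside}.}
Let $A_1=A\setminus Y$. By Claim~\ref{cl:disjoint} and the definition of $Y$, no vertex of $A_1\setminus P_i$ has a neighbour in $H'$. Since $X\subseteq H'$, we obtain $N_i(A_1)\subseteq(C\setminus H')\cup(A\cap Y)$. Claim~\ref{cl:count} then gives $f_i(A_1)\le k-1-\varepsilon$. Suppose that $A_1\not\subseteq P_i$. Then $A_1$ is $i$-critical, so $f_i(A_1)=k-1$ and $\varepsilon=0$. Thus $L\not\subseteq A_1$, and the tail of $A_1$ is smaller than $L$. This contradicts the choice of $F$. $\hfill\blacksquare$

\medskip
Finally, put $c=|C\setminus P_i|$ and $U=(C\setminus P_i)\cup(A\cap Y)$. Then $\rho_i(A)\le k-1-c$, and $|U|\le2c$ by Claim~\ref{cl:count}. By Claim~\ref{cl:inside} and \eqref{eq:deg}, each $x\in A$ has at least $k-\ell_i(x)$ neighbours in $U$.

Some $x\in A$ satisfies $\ell_i(x)\le\rho_i(A)$. This follows from (E1) if $A$ meets $P_i$, and from (E2) otherwise. Such a vertex has at least $c+1$ neighbours in $U$, so it has a neighbour $y\in A\cap Y$. By \eqref{eq:ear}, $y$ has at least $c$ neighbours in $U$. Since $x$ and $y$ have no common neighbour, $|U|\ge2c+1$. This contradiction shows that $X$ is safe for $(H,r)$.
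\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
We use induction on $|H|$.

\medskip
\noindent\textbf{Case 1.} There is a vertex $z\in Z$.

By \eqref{eq:Z} and Lemma~\ref{lem:ear}(i), the path $z$ is an ear. Let $(H',r')$ be given by Lemma~\ref{lem:reduce}. It suffices to check the hypotheses of the theorem for $(H',r')$ and $Z\cap H'$. Let $x\in H'$, and let $Z'\subseteq Z\cap H'$ be a set of neighbours of $x$.

In outcome (i), we have $r'(A)=\min\{r(A)+|N(A)\cap\{z\}|,\ r(A\cup\{z\})\}$. For $A=\{x\}\cup Z'$, both terms are at least $\ell_H(x)+|Z'|+d(x,\{z\})$ by \eqref{eq:Z}. This equals $\ell_{H'}(x)+|Z'|$. Also $H'\setminus Z=H\setminus Z$ contains a region.

In outcome (ii), we have $r'(\{x\}\cup Z')\ge\ell_H(x)+|Z'|+d(x,H\setminus H')=\ell_{H'}(x)+|Z'|$. Since $r'(H')\le k$, it follows that each $x\in H'$ has at most $k$ neighbours outside $H'\setminus Z$. As $\delta(G)>k$, the set $H'\setminus Z$ is nonempty, and so it is a region.

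\medskip
\noindent\textbf{Case 2.} $Z=\varnothing$.

Suppose that some $v\in H$ has $\ell_H(v)\ge k$ and that $H'=H\setminus\{v\}$ contains a region. Put $r'(A)=r(A)+|N(A)\cap\{v\}|$. Then $(H',r')$ is sound, and by induction it has a safe $T$-set. This $T$-set is safe for $(H,r)$, because every set containing $v$ has rank at least $k$.

We may therefore assume that every vertex with $\ell_H\ge k$ lies in every region contained in $H$. Since there is such a region, $\ell_H\le k$ throughout $H$. If some $v\in H$ has $\ell_H(v)=k$, let $X$ be given by Lemma~\ref{lem:embed}. Every nonempty $A\subseteq H\setminus X$ contains a vertex $x$ with
\[
k\le\ell_H(x)+d\bigl(x,H\setminus(A\cup X)\bigr)\le r(A)+|N_H(A)\setminus X|,
\]
so $X$ is safe. Otherwise $\ell_H<k$ throughout $H$. Take an ear from Lemma~\ref{lem:ear}(ii) and apply Lemma~\ref{lem:reduce}. In both outcomes $H'$ is a region, and induction completes the proof.
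\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
The set $V\setminus S$ is a region. Apply Theorem~\ref{thm:rooted} to the pair rooted at $S$, with $Z=\varnothing$. We obtain a $T$-set $X$ disjoint from $S$ such that $|N(A)\setminus X|\ge k$ for every nonempty $A\subseteq V\setminus(S\cup X)$. Menger's theorem now gives the required paths.
\end{proof}

\subsection{The small-connectivity version}\label{sec:small}
A \emph{bad partition} for a $T$-set $X$ is a partition $(A,C,B)$ of $V\setminus X$ in which $A$ and $B$ are nonempty, no edge joins $A$ to $B$, and $|C|<k$. By \eqref{eq:deg}, the graph $G-X$ has more than $k$ vertices. So it is $k$-connected unless there is a bad partition. For a bad partition, \eqref{eq:deg} also shows that $B$ meets both colour classes of $G$, and that
\begin{equation}\label{eq:side}
d(x,B)+d(y,B)\ge2k-|C|>k\qquad\text{whenever $x,y\in B$ lie in different colour classes.}
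\end{equation}
In particular, $|B|>k$. The same statements hold for $A$.

\begin{theorem}\label{thm:small}
If $\kappa(G)=k$, then $G$ has a removable copy of $T$.
\end{theorem}

\begin{proof}
The graph $G$ is not complete, so it has a separating set $S$ of size $k$. Let $H$ be the vertex set of a component of $G-S$, and put $r(A)=|N(A)\cap S|$ for $A\subseteq H$. Then $H$ is a region and $(H,r)$ is sound. By Theorem~\ref{thm:rooted} with $Z=\varnothing$, there is a safe $T$-set $X\subseteq H$.

Let $F_1=H\setminus X$ and $F_2=V\setminus(H\cup S)$. Every nonempty subset $U$ of $F_1$ or of $F_2$ satisfies $|N(U)\setminus X|\ge k$. For $F_1$ this holds because $X$ is safe. For $F_2$ it holds because $G$ is $k$-connected and $F_2$ has no neighbour in $X$. Since $\delta(G)>k$, the graph $G[H]$ has an edge. By \eqref{eq:deg}, its ends have at least $2k$ distinct neighbours in $F_1\cup S$, so $|F_1|\ge k$. In the same way, $|F_2|\ge k$.

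Suppose that $(A,C,B)$ is a bad partition for $X$. If $A\cap F_1$ and $B\cap F_2$ are both nonempty, then counting their neighbours outside $X$ gives
\[
2k\le\bigl(|C\cap F_1|+|S\setminus B|\bigr)+\bigl(|C\cap F_2|+|S\setminus A|\bigr)=|C|+|S|<2k.
\]
So one of these two sets is empty. Likewise, one of $B\cap F_1$ and $A\cap F_2$ is empty. Each $F_j$ meets $A\cup B$, since $|F_j|>|C|$. Hence one of $A,B$ avoids $F_1\cup F_2$ and lies in $S$. This is impossible, because both have more than $k$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Let $s=\kappa(G)-k$, so that $0\le s\le t-t'$. If $m=s=1$, any single vertex is removable, so assume otherwise. In a tree with at least two vertices, a largest colour class contains a leaf. We can therefore delete $s$ leaves in succession from the class of size $t$, and obtain a subtree $T_0$ whose larger class has $t-s$ vertices.

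We have $\delta(G)\ge\kappa(G)+(t-s)$. Theorem~\ref{thm:small}, applied with $\kappa(G)$ in place of $k$, gives a copy of $T_0$ whose deletion leaves a $(k+s)$-connected graph. Since $\delta(G)>t$, this copy extends greedily to a copy of $T$. Deleting the $s$ new vertices leaves a $k$-connected graph.
\end{proof}

\subsection{The large-tree version}\label{sec:large}
We begin with two known tools.

\begin{lemma}[Mader~\cite{mader-dense}; see {\cite[Theorem~1.4.3]{diestel}}]\label{lem:mader}
Every graph of average degree at least $4k$ has a $k$-connected subgraph.
\end{lemma}

An ordering $v_1,\dots,v_n$ of $V$, with initial segments $W_i=\{v_1,\dots,v_i\}$, is a \emph{maximum adjacency ordering} if $d(v_{i+1},W_i)\ge d(x,W_i)$ for all $0\le i<n$ and all $x\notin W_i$. Such an ordering can be built greedily. The next property underlies the sparse certificates of Nagamochi and Ibaraki; see~\cite{fin}. We include its short proof.

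\begin{lemma}\label{lem:ma}
Fix a maximum adjacency ordering, and let $(A,D,B)$ be a partition of $V$ with no edge between $A$ and $B$. For every $i$, at least one of the sets $A,B$ has the following property: each of its vertices outside $W_i$ has at most $|D\cap W_i|$ neighbours in $W_i$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. If $v_{i+1}\in D$, a set with the property at step $i$ keeps it at step $i+1$. Otherwise we may assume that $v_{i+1}\in A$. If $A$ has the property at step $i$, then so does $B$, by the choice of $v_{i+1}$. Thus $B$ has it at step $i$ in any case. It keeps the property, since $v_{i+1}$ has no neighbour in $B$.
\end{proof}

The following consequence of Theorem~\ref{thm:rooted} keeps the roots together.

\begin{lemma}\label{lem:anchor}
Suppose that $S$ and $Z$ are disjoint subsets of $V$ with $|S|\ge k$, and that the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
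\item Some matching between $Z$ and $S$ covers $Z$.
\item For every set $C$ of fewer than $k$ vertices, $S\setminus C$ lies in one component of $G[(S\cup Z)\setminus C]$.
\item $V\setminus(S\cup Z)$ contains a region.
\end{enumerate}
Then $G$ has a removable copy of $T$.
\end{lemma}

\begin{proof}
Let $(H,r)$ be the pair rooted at $S$. If $Z'\subseteq Z$ consists of neighbours of $x\in H$, then the vertices of $S$ matched to $Z'$ are not adjacent to $x$. Hence \eqref{eq:Z} holds. Theorem~\ref{thm:rooted} gives a safe $T$-set $X$ disjoint from $S\cup Z$. Suppose that $(A,C,B)$ is a bad partition for $X$. By (ii), we may assume that $A$ avoids $S$. Then $r(A)+|N_H(A)\setminus X|=|N(A)\setminus X|\le|C|<k$, although $X$ is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Let $S$ be the vertex set of a copy of $K_{k,k}$. Every vertex has at most $k$ neighbours in $S$, and $\delta(G)>k$, so $V\setminus S$ is a region. Apply Lemma~\ref{lem:anchor} with $Z=\varnothing$.
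\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Suppose that $t\ge2^{4k^2}$ and that $G$ has no removable copy of $T$. By part (c), $G$ contains no $K_{k,k}$. In particular, $k\ge2$. Let $V_1,V_2$ be the colour classes of $G$. We shall find sets $S$ and $Z$ that satisfy the conditions of Lemma~\ref{lem:anchor}.

Take a maximum adjacency ordering. Let $v_p$ be the last vertex with at most $k$ earlier neighbours, and put $H=\{v_p,\dots,v_n\}$. Then $\ell_H(x)\le\ell_H(v_p)\le k$ for all $x\in H$. We have $p<n$ because $\delta(G)>k$. The vertex $v_{p+1}$ has more than $k$ earlier neighbours, so $\ell_H(v_{p+1})\ge k$, and hence $\ell_H(v_p)=k$. The first vertex of any nonempty subset of $H\setminus\{v_p\}$ has more than $k$ neighbours outside that subset. So Lemma~\ref{lem:embed} applies to the region $H$. Let $X$ be the $T$-set it provides, and let $(A,C,B)$ be a bad partition for $X$.

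Apply Lemma~\ref{lem:ma} with $D=C\cup X$ and $i=p-1$. By symmetry, we may assume that each vertex of $B\cap H$ has at most $|C\setminus H|$ neighbours outside $H$. Each such vertex then has at most $|C|<k$ neighbours outside $(B\cap H)\cup X$. By the choice of $X$, it follows that $B\cap H=\varnothing$. Put $B_j=B\cap V_j$ for $j=1,2$. Both sets are nonempty.

\begin{claim}\label{cl:small}
For $j=1,2$, the vertices of $B_j$ have at least $t-9k^2$ common neighbours in $X$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:small}.}
Each vertex of $B$ has more than $t$ neighbours in $B\cup X$. Each of the at most $2t$ vertices of $X\subseteq H$ has at most $k$ neighbours in $B$. So the degree sum of $G[B]$ is at least $t|B|-2tk$.

If $|B|\ge3k$, then $G[B]$ has average degree at least $t/3\ge4k$. By Lemma~\ref{lem:mader}, it has a $k$-connected subgraph, and this subgraph avoids the region $H$. Lemma~\ref{lem:anchor} with $Z=\varnothing$ then gives a removable copy of $T$. Hence $|B|<3k$.

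Thus each vertex of $B_j$ has more than $t-3k$ neighbours in $X\setminus V_j$, which has at most $t$ vertices. It is therefore nonadjacent to fewer than $3k$ of them. As $|B_j|<3k$, the claim follows. $\hfill\blacksquare$

\begin{claim}\label{cl:reserve}
There are sets $Z_1,Z_2\subseteq X$ such that $|Z_j|=|B_j|$, every vertex of $Z_j$ is adjacent to every vertex of $B_j$, and $V\setminus(B\cup Z_1\cup Z_2)$ contains a region.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:reserve}.}
Put $M=k4^k$. Any $k$ vertices have fewer than $k$ common neighbours. So for every set $U$ of at most $2k$ vertices, fewer than $M$ vertices have $k$ or more neighbours in $U$. Since $k\ge2$, we also have $(2M)^k\le2^{3k^2}\le t-9k^2$.

For $j=1,2$, start with $S_j=B_j$, and let $Y_j$ be the set of common neighbours of $B_j$ in $X$. While some vertex outside $S_j$ has at least $|Y_j|/(2M)$ neighbours in $Y_j$, add it to $S_j$ and keep only its neighbours in $Y_j$. Throughout this process, $S_j\subseteq V_j$, every vertex of $S_j$ is adjacent to all of $Y_j$, and
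\[
|Y_j|\ge(2M)^{k+1-|S_j|}.
\]
Initially $|S_j|<k$, by Claim~\ref{cl:small} and the absence of $K_{k,k}$. If $|S_j|$ reached $k$, we would have $|Y_j|\ge2M\ge k$, again giving a $K_{k,k}$. So the process ends with $|S_j|<k$ and $|Y_j|\ge4M^2$. At that point, every vertex outside $S_j$ has fewer than $|Y_j|/(2M)$ neighbours in $Y_j$.

We choose $Z_1\subseteq Y_1\setminus S_2$ one vertex at a time, maintaining that every vertex outside $S_1$ has at most $k$ neighbours in $U=S_2\cup Z_1$. This holds at the start, when $Z_1=\varnothing$. Suppose that $|Z_1|<|B_1|$, so that $|U|\le2k$. Fewer than $M$ vertices outside $S_1$ have $k$ neighbours in $U$, and together they are adjacent to less than half of $Y_1$. Since $|Y_1|/2>2k$, some vertex of $Y_1\setminus U$ is adjacent to none of them. We add it to $Z_1$, and continue until $|Z_1|=|B_1|$. Choose $Z_2\subseteq Y_2\setminus S_1$ symmetrically.

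Let $R=V\setminus(S_1\cup S_2\cup Z_1\cup Z_2)$. This set is nonempty because $\delta(G)>4k$, and it avoids $B\cup Z_1\cup Z_2$. For a vertex of $R\cap V_1$, the neighbours outside $R$ lie in $S_2\cup Z_1$, so there are at most $k$ of them. The symmetric statement holds for $R\cap V_2$. Hence $R$ is a region. $\hfill\blacksquare$

\medskip
Take $S=B$ and $Z=Z_1\cup Z_2$. These sets are disjoint, and $|Z|=|S|>k$. Conditions (i) and (iii) of Lemma~\ref{lem:anchor} hold by Claim~\ref{cl:reserve}. To check (ii), suppose that $|C'|<k$ and that $B\setminus C'$ meets two components of $G[(B\cup Z)\setminus C']$.

Since $|Z|>k$, we may assume that $Z_2\not\subseteq C'$. Then $B_2\setminus C'$ is contained in a single component. So there is a vertex $x\in B_1\setminus C'$ whose component avoids $B_2$, and all neighbours of $x$ in $B$ lie in $C'$. If $Z_1\subseteq C'$, then \eqref{eq:side} gives
\[
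|C'|\ge d(x,B)+|Z_1|=d(x,B)+|B_1|>k.
\]
Otherwise all of $B_1\setminus C'$ lies in the component of $x$. Another component then contains a vertex $y\in B_2$, and all neighbours of $y$ in $B$ also lie in $C'$. Now \eqref{eq:side} gives $|C'|\ge d(x,B)+d(y,B)>k$. Both cases are impossible, so (ii) holds.

By Lemma~\ref{lem:anchor}, $G$ has a removable copy of $T$. This contradiction completes the proof.
\end{proof}

\section*{Declaration on the Use of AI}
The proofs and the text of this paper were produced by an AI model, Claude. They have not been refereed or formally verified.

\end{document}
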